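\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{m-thm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Sp{\mathbb S}
\newcommand\Hm{\mathscr H}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\na{\nabla}
\newcommand\Greg{\Gamma_{\mathrm{reg}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of regularity for nonlinear free boundaries]
{A short proof of full and partial regularity for nonlinear one-phase free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
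We give a short proof of Karakhanyan's regularity theorem for the nonnegative global
minimizers of
\[
J_F(u)=\int F(|\na u|^2)+\lambda^2\chi_{\{u>0\}}.
\]
One comparison of energies, which needs no smoothness of the free boundary, gives the
stability inequality for test functions that need not vanish near the singular set.
Combined with Hopf's lemma, it shows in every dimension that the singular set has zero
$\Hm^{n-2}$ measure, and that conical free boundaries in $\R^3$ are flat under
Karakhanyan's ellipticity condition. We use no monotonicity formula, no tangent cones, and
no regularity theorem for Lipschitz free boundaries.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the free boundary $\Gamma=\p\{u>0\}$ of a nonnegative global minimizer of
\begin{equation}\label{eq:J}
J_F(u)=\int F(|\na u|^2)+\lambda^2\chi_{\{u>0\}},
\end{equation}
that is, of a function $0\le u\in W^{1,2}_{loc}(\R^n)$ which minimizes $J_F$ in every ball
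with respect to its own boundary values. Here $F\in C^{2,1}[0,\infty)$ and, for some
$c_0,C_0>0$,
\begin{equation}\label{eq:F}
c_0\le F'(t)\le C_0,\qquad 0\le F''(t)\le \frac{C_0}{1+t}.
\end{equation}
Adding a constant to $F$ does not change the minimizers, so we take $F(0)=0$. As in
\cite{Kar}, $\lambda$ is normalized so that the Bernoulli condition reads $|\na u|=1$ on
$\Gamma$, which means that $\lambda^2=2F'(1)-F(1)$.

A point of $\Gamma$ is \emph{regular} if $\Gamma$ is a $C^1$ hypersurface near it. We write
$\Greg$ for the set of regular points, $H$ for the mean curvature of $\Greg$, and
$\Sigma=\Gamma\setminus\Greg$ for the singular set.

\begin{m-thm}
Assume \eqref{eq:F}, and let $u\ge0$ be a global minimizer of \eqref{eq:J} in $\R^n$,
$n\ge2$, with $\Gamma\neq\emptyset$.
\begin{itemize}
\item[(a)] Suppose that $n=3$, that $\Gamma$ is a cone, and that
\begin{equation}\label{eq:ellipt}
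\sup_{\{u>0\}}F''(|\na u|^2)<\frac32F'(1).
\end{equation}
Then $u=\max(x_1,0)$ after a rigid motion.
\item[(b)] A point $\xi\in\Gamma$ is regular whenever
\begin{equation}\label{eq:small}
\liminf_{r\to0}\,r^{2-n}\int_{\Greg\cap B_r(\xi)}|H|\,d\Hm^{n-1}=0.
\end{equation}
In particular, $\xi$ is regular if the varifold $V=v(\Gamma,\theta)$, with multiplicity
$\theta\ge1$, has bounded first variation near $\xi$ and, for some $\alpha>0$,
\begin{equation}\label{eq:decay}
\|\delta V\|(B_r(\xi))\le Cr^{n-2+\alpha}\quad\text{for all small } r.
\end{equation}
Moreover $\Hm^{n-2}(\Sigma)=0$, so that $\dim\Sigma\le1$ when $n=3$.
\end{itemize}
\end{m-thm}

This contains the Main Theorem of Karakhanyan \cite{Kar}, where the left side of
\eqref{eq:decay} is written as the integral of the mean curvature measure. There part (b)
is stated under \eqref{eq:decay}, with $n=3$ and \eqref{eq:ellipt} as further hypotheses,
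and the bound obtained is $\dim\Sigma\le1$. Note also that in (a) only $\Gamma$ is assumed
to be a cone; $u$ need not be homogeneous.

For $F(t)=t$ the theory goes back to Alt and Caffarelli \cite{AC}, and the monotonicity
formula of Weiss \cite{Weiss} reduces it to homogeneous minimizers. These are flat for
$n=3$ \cite{CJK}, for $n=4$ \cite{JS} and, by a recent preprint, for $n\le6$ \cite{OAI},
but not for $n=7$ \cite{DJ}. For nonlinear $F$ the basic estimates and the regularity of
flat free boundaries are due to Alt, Caffarelli and Friedman \cite{ACF}.

The proof in \cite{Kar} expands the energy to second order along a smooth free boundary,
produces tangent cones by Allard's monotonicity formula, and ends with a theorem of Feldman
on Lipschitz free boundaries. Recently De Rosa, Neumayer and Yu \cite{DNY} proved that
$\Hm^{n-2-\eta}(\Sigma)=0$ for some $\eta>0$ when $n\ge3$, even for anisotropic integrands.
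This is stronger than the last assertion of (b). Their curvature estimate comes from the
stability inequality and presupposes that $\Hm^{n-2}(\Sigma)=0$. They break the circle by a
continuity argument in the space of integrands, combined with penalized functionals.

Our main observation is that in the present setting the stability inequality needs no
information about $\Sigma$. Compare $u$ with $(u-t\psi)^+$ and subtract the weak form of the
equation. What remains is an integral of order $t^2$ and an integral over the layer
$\{0<u\le t\psi\}$. The integrand of the latter has a sign, because $|\na u|\le1$. Hence the
part of the layer near $\Sigma$ can be discarded, and on the rest a first order expansion is
enough. It follows that $H\,d\Hm^{n-1}$ is a locally finite measure on $\Greg$. Part (b)
then comes from Hopf's lemma, without any use of cones, and in turn supplies the smoothness
needed for (a).

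Several ingredients are borrowed. The competitor $(u-t\psi)^+$, the use of Hopf's lemma to
determine the sign of $H$, and the pairing of the test function $|x|^{-1/2}$ with the
Gauss--Bonnet formula come from \cite{CJK} and \cite{Kar}. Estimating a singular set through
the density of a curvature measure is familiar from \cite{SSA}, and is done with $|D^2u|^2$
in \cite{DNY}. The Harnack argument that replaces Feldman's theorem is a variant of
Caffarelli's lemma on linear behavior at boundary points; see \cite[Chapter 11]{CS}.

Section \ref{sec:2} recalls the facts we need from \cite{ACF} and proves the criterion
\eqref{eq:small}. Section \ref{sec:3} contains the stability inequality, and Section
\ref{sec:4} completes the proof of the Main Theorem.

\subsection*{Notation}
We put $\Om^+=\{u>0\}$, and write $\Gamma(v)$, $\Sigma(v)$ and so on when the minimizer is
$v$. The ball of radius $r$ about $\xi$ is $B_r(\xi)$, and $B_r=B_r(0)$. The
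$s$-dimensional Hausdorff measure is $\Hm^s$, and $\|\delta V\|$ is the total variation
measure of the first variation of $V$. Finally,
\[
\mu(E)=\int_{E\cap\Greg}|H|\,d\Hm^{n-1},\qquad \Phi(s)=2sF'(s)-F(s).
\]
Thus $\lambda^2=\Phi(1)$ and $\Phi'(s)=F'(s)+2sF''(s)>0$.

\section{Mean curvature of the free boundary}\label{sec:2}

\subsection{Basic properties of minimizers}
Apart from textbook results, we use only the following three facts. They hold for a
minimizer $u\ge0$ in any open set.

\begin{itemize}
\item[(A1)] The function $u$ is locally Lipschitz. In $\Om^+$ it is a $C^2$ solution of the
uniformly elliptic equation
\begin{equation}\label{eq:pde}
\dv\big(F'(|\na u|^2)\na u\big)=a_{ij}u_{ij}=0,\qquad
a_{ij}=F'(|\na u|^2)\delta_{ij}+2F''(|\na u|^2)u_iu_j.
\end{equation}
If $u$ is a global minimizer and $\Gamma\ne\emptyset$, then $|\na u|\le1$ and
$u\ge c\dist(\cdot,\Gamma)$ in $\Om^+$, for some $c>0$.

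\item[(A2)] Both $\Om^+$ and $\{u=0\}$ have positive lower density at each point of
$\Gamma$, and $\Greg$ is dense in $\Gamma$. Near a regular point $\Gamma$ is of class $C^2$,
the set $\Om^+$ lies on one side of it, $u$ is $C^2$ up to $\Gamma$ from that side, and
$|\na u|=1$ on $\Gamma$.

\item[(A3)] Let $\xi\in\Gamma$, $r_k\to0$ and $u_k(x)=u(\xi+r_kx)/r_k$. Along a subsequence,
$u_k$ converges locally uniformly to a global minimizer $v$, and $\Gamma(u_k)\to\Gamma(v)$
locally in Hausdorff distance. Each regular point of $v$ has a neighborhood in which, for
large $k$, the sets $\Gamma(u_k)$ are $C^2$ graphs converging in $C^2$ to $\Gamma(v)$.
\end{itemize}

These are the standard results of \cite{ACF}. See Sections 2 and 3 there for the growth and
density estimates and for blow-up limits, Theorem 4.1 (applied in arbitrarily large balls)
for $|\na u|\le1$, and Theorem 6.2 for the regularity of almost every point. The statements
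about graphs come from Theorem 6.1 there: if $\xi\in\Gamma$ and $u=0$ in
$B_r(\xi)\cap\{(x-\xi)\cdot e>\sigma r\}$, where $|e|=1$ and $\sigma$, $r$ are small, then
$\Gamma\cap B_{r/4}(\xi)$ is a $C^{1,\beta}$ graph, with scale invariant bounds.

We recall how the hodograph transform \cite{KN} improves these bounds to $C^{2,\beta}$. Near
such a graph $u$ is $C^{1,\beta}$ up to $\Gamma$ \cite{Lie}, and after a rotation we may
define $h$ by $u(x',h(x',s))=s$ for small $s\ge0$. The energy becomes $\int G(\na h)$, where
$G(q)=q_n\big[F\big((1+|q'|^2)/q_n^2\big)+\lambda^2\big]$ is locally $C^{2,1}$ and has
positive definite Hessian for $q_n>0$. The values of $h$ on $\{s=0\}$ are free, so $h$
solves a conormal problem. Schauder estimates for its tangential difference quotients,
together with the equation, bound $h$ in $C^{2,\beta}$.

\subsection{Sign of the mean curvature}
On $\Greg$ let $\nu=\na u$ be the unit normal pointing into $\Om^+$, and let
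$H=\dv_\Gamma\nu=\Delta u-u_{\nu\nu}$. Equation \eqref{eq:pde} reads
$F'(1)\Delta u+2F''(1)u_{\nu\nu}=0$ there, that is,
\begin{equation}\label{eq:H}
F'(1)H=-\Phi'(1)\,u_{\nu\nu}\quad\text{on }\Greg.
\end{equation}

\begin{lemma}\label{lem:hopf}
Let $u$ be a global minimizer and $y\in\Greg$. Then $H(y)\ge0$. If $H(y)=0$, then the
component of $\Om^+$ adjacent to $y$ is the half-space $\{(x-y)\cdot\nu(y)>0\}$, and
$u(x)=(x-y)\cdot\nu(y)$ in it.
\end{lemma}

\begin{proof}
Call this component $U$, and set $e=\nu(y)$ and $w=1-\p_eu$. Then $w\ge0$ and $w(y)=0$.
Differentiating \eqref{eq:pde} gives $\p_i(a_{ij}w_j)=0$ in $U$, with coefficients that are
Lipschitz up to $\Gamma$ near $y$. By \eqref{eq:H}, $H(y)$ is a positive multiple of
$\p_ew(y)$. The strong maximum principle and Hopf's lemma show that either $H(y)>0$, or
$w\equiv0$ in $U$ and $H(y)=0$. In the second case $|\na u|\le1$ forces $\na u\equiv e$, so
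$u=(x-y)\cdot e$ in $U$. As $u$ is positive in $U$ and vanishes on $\p U$, the set $U$ is
the whole half-space.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $u\ge0$ be a minimizer in an open set. If $\xi\in\Gamma$ satisfies \eqref{eq:small},
then $\xi$ is regular.
\end{thm}

\begin{proof}
Choose $r_k\to0$ with $r_k^{2-n}\mu(B_{r_k}(\xi))\to0$, and let $u_k\to v$ as in (A3). By
scaling, the integral of $|H|$ over $\Greg(u_k)\cap B_1$ tends to zero. Hence, by (A3), the
mean curvature of $\Greg(v)$ vanishes in $B_1$.

Let $W$ be the union of those components of $\{v>0\}$ that are half-spaces. They are
disjoint, so there are at most two of them, and $\p W\subset\Gamma(v)$ consists of at most
two parallel hyperplanes. Lemma \ref{lem:hopf} gives $\Greg(v)\cap B_1\subset\p W$. Since
regular points are dense, $\Gamma(v)\cap B_1=\p W\cap B_1$. Therefore $0$ is a regular point
of $v$. By (A3) it is a regular point of $u_k$ for large $k$, which means that $\xi$ is a
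regular point of $u$.
\end{proof}

\section{Stability inequality}\label{sec:3}

In the next theorem nothing is assumed about $\Sigma$, and the support of $\psi$ may meet
it.

\begin{thm}\label{thm:stab}
Let $u$ be a global minimizer with $\Gamma\neq\emptyset$. For every
$0\le\psi\in C_0^\infty(\R^n)$,
\begin{equation}\label{eq:stab}
\int_{\Greg}H\psi^2\,d\Hm^{n-1}\le\frac1{F'(1)}\int_{\Om^+}a_{ij}\psi_i\psi_j
\le\Lambda\int_{\Om^+}|\na\psi|^2,
\end{equation}
where $\Lambda=1+2\sup_{\Om^+}F''(|\na u|^2)/F'(1)<\infty$.
\end{thm}

\begin{proof}
The second inequality holds because $|\na u|\le1$ and $F'$ is nondecreasing. For the first,
let $f(p)=F(|p|^2)$ and consider the Weierstrass excess
\[
E(p,q)=f(q)-f(p)-Df(p)\cdot(q-p).
\]
Note that $E(p,0)=\Phi(|p|^2)$ and $\frac12D^2f(\na u)=(a_{ij})$.

For $t>0$ put $u_t=(u-t\psi)^+$. The function $u-u_t=\min(u,t\psi)$ is the $W^{1,2}$ limit,
as $\delta\downarrow0$, of the Lipschitz functions $(u-u_t-\delta)^+$, which have compact
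support in $\Om^+$. So \eqref{eq:pde} gives $\int Df(\na u)\cdot(\na u_t-\na u)=0$. We
subtract this from the difference of the energies in a ball containing the support of
$\psi$, and obtain
\[
0\le J_F(u_t)-J_F(u)=\int_{\{u>t\psi\}}E(\na u,\na u-t\na\psi)
+\int_{\{0<u\le t\psi\}}\big(E(\na u,0)-\lambda^2\big).
\]
Set $P=\Phi(1)-\Phi(|\na u|^2)$. By Taylor's formula for $f$, the last inequality yields
\begin{equation}\label{eq:layer}
\int_{\{0<u\le t\psi\}}P\le t^2\int_{\Om^+}a_{ij}\psi_i\psi_j+o(t^2).
\end{equation}

Since $|\na u|\le1$ we have $P\ge0$, so we may restrict the integral on the left to any
subset. Fix a compact set $K\subset\Greg$ and use normal coordinates $x=y+s\nu(y)$, with
$y\in K$ and $s>0$ small. Their Jacobian is $1+O(s)$. With $L=\sup|\na\psi|$ we have
$0<u(x)\le s$ and $\psi(x)\ge\psi(y)-Ls$. Hence $x\in\{0<u\le t\psi\}$ whenever
$s\le t\psi(y)/(1+Lt)$. By \eqref{eq:H}, uniformly for $y\in K$,
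\[
P(x)=-2\Phi'(1)u_{\nu\nu}(y)\,s+o(s)=2F'(1)H(y)\,s+o(s).
\]
Integrating in $s$ and $y$, we find
\[
\int_{\{0<u\le t\psi\}}P\ge t^2F'(1)\int_KH\psi^2\,d\Hm^{n-1}+o(t^2).
\]
Now combine this with \eqref{eq:layer}, divide by $t^2$ and let $t\to0$. Finally let $K$
exhaust $\Greg$, recalling that $H\ge0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:4}

\subsection{Partial regularity}
We begin with part (b), since it is used in part (a).

\begin{proof}[Proof of part \textup{(b)}]
The first assertion is Theorem \ref{thm:criterion}. For the second, extend $\nu$ to a $C^1$
field of length at most one on $\R^n\setminus\Sigma$. If
$\phi\in C_0^1(B_r(\xi)\setminus\Sigma)$ and $|\phi|\le1$, then
\[
\int_{\Greg}\phi H\,\theta\,d\Hm^{n-1}
=\int_{\Gamma}\dv_\Gamma(\phi\nu)\,\theta\,d\Hm^{n-1}\le\|\delta V\|(B_r(\xi)).
\]
Thus $\mu(B_r(\xi))\le\|\delta V\|(B_r(\xi))$, and \eqref{eq:decay} implies
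\eqref{eq:small}.

By Lemma \ref{lem:hopf} and \eqref{eq:stab}, $\mu$ is finite on bounded sets, and
$\mu(\Sigma)=0$ by its definition. We use the standard density theorem
\cite[Theorem 2.56]{AFP}: if $\mu$ is a Radon measure and
$\limsup_{r\to0}r^{2-n}\mu(B_r(x))\ge\tau>0$ for all $x$ in a Borel set $S$, then
$\tau\Hm^{n-2}(S)\le C(n)\mu(S)$. By Theorem \ref{thm:criterion} this upper limit is
positive at every point of $\Sigma$. So $\Sigma$ is a countable union of such sets $S$, each
with $\mu(S)=0$, and $\Hm^{n-2}(\Sigma)=0$.
\end{proof}

\begin{remark}
Part (b) also holds for a minimizer in an arbitrary open set. The first two assertions were
proved in that generality, and the third follows by Federer's blow-up argument. Indeed, if
$\Hm^{n-2}(\Sigma)>0$, then by \cite[2.10.19(2)]{Fed} there are $\xi\in\Sigma$, $c>0$ and
$r_k\to0$ such that the Hausdorff content satisfies
$\Hm^{n-2}_\infty(\Sigma(u_k)\cap\overline B_1)\ge c$. By (A3), every open set containing
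$\Sigma(v)\cap\overline B_1$ contains $\Sigma(u_k)\cap\overline B_1$ for large $k$. Hence
$\Hm_\infty^{n-2}(\Sigma(v))\ge c$, which is impossible for the global minimizer $v$.
\end{remark}

\subsection{Conical free boundaries in $\R^3$}
We need a classical fact about spherical curves, and include its proof.

\begin{lemma}\label{lem:hemi}
Let $W\subset\Sp^2$ be a closed disc whose boundary is $C^2$ and has positive geodesic
curvature with respect to the inner normal. Then $W$ lies in an open hemisphere.
\end{lemma}

\begin{proof}
The pairs of non-antipodal interior points of $W$ form a connected set, since the antipodal
pairs have codimension two. The pairs whose shorter great arc stays in the interior of $W$
form a nonempty open subset. This subset is also closed, because the curvature is positive,
so that a great arc in $W$ can meet $\p W$ only at its ends. Hence the cone over $W$ is
convex. It contains no line, for otherwise $\p W$ would contain a great arc. A closed convex
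cone without lines lies, apart from its vertex, in an open half-space.
\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
Place the vertex at the origin. Since $\Gamma$ is invariant under dilations, so are $\Om^+$
and $\Sigma$. By part (b), $\Sigma$ contains no ray, so $\Sigma\subset\{0\}$. In view of
(A2), the set $\Om^+\cap\Sp^2$ is a finite union of domains with nonempty $C^2$ boundaries
and disjoint closures. Let $D$ be one of them, and let $|D|$ be its area. For $z\in\p D$ and
$r>0$ we have $H(rz)=\kappa(z)/r$, where $\kappa\ge0$ is the geodesic curvature of $\p D$
with respect to the normal pointing out of $D$.

First we show that $D$ is a disc. Take $0\le\eta\in C_0^\infty(\R)$ with $\int\eta^2=1$, and
$0\le\zeta\in C^\infty(\Sp^2)$ equal to $1$ on $D$ and to $0$ on the other domains. Insert
$\psi(rz)=r^{-1/2}\eta(\e\log r)\zeta(z)$ in \eqref{eq:stab} and multiply by $\e$. In the
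variable $\e\log r$ this gives
\[
\int_{\p D}\kappa\le\Lambda|D|\int_\R\Big(\e\eta'-\frac\eta2\Big)^2
\longrightarrow\frac\Lambda4|D|\quad\text{as }\e\to0.
\]
Condition \eqref{eq:ellipt} says exactly that $\Lambda<4$. By the Gauss--Bonnet formula,
\[
2\pi\chi(D)=|D|-\int_{\p D}\kappa>0,
\]
so $D$ is a disc.

Next we show that $\kappa$ vanishes somewhere on $\p D$. If not, Lemma \ref{lem:hemi}
applies to $\Sp^2\setminus D$, and after a rotation $D$ contains the closed hemisphere
$S=\Sp^2\cap\{x_1\ge0\}$. Put
\[
m=\inf_{\{x_1>0\}}\frac{u(x)}{x_1}\ge0,\qquad w=u-mx_1.
\]
Then $w\ge0$ in $\R^3$ and $a_{ij}w_{ij}=0$ in $\Om^+$. The set $S$ is a compact connected
subset of the open cone $\Om^+$. We apply Harnack's inequality \cite[Corollary 9.25]{GT}
along a fixed chain of balls covering $S$, dilated by $r$, and then the lower bound in (A1).
This gives $c_1,c_2>0$ such that
\[
w(rz)\ge c_1w(re_2)=c_1u(re_2)\ge c_2r\qquad\text{for all } z\in S,\ r>0.
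\]
Thus $u\ge(m+c_2)x_1$ in $\{x_1>0\}$, contrary to the definition of $m$.

By Lemma \ref{lem:hopf}, the cone over $D$ is therefore a half-space, in which $u$ is linear
with slope one. So each of our domains is an open hemisphere. Their closures are disjoint,
hence there is only one, and $u=\max(x_1,0)$ after a rotation.
\end{proof}

\end{document}
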